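\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Involutions in full groups of Markov shifts]
{Involutions in full groups of one-sided topological Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_A$ and $\Gamma_B$ be the continuous full groups of two irreducible
one-sided topological Markov shifts without isolated points.
We give a short, self-contained proof of Matsumoto's theorem that each
isomorphism from $\Gamma_A$ onto $\Gamma_B$ is induced by a homeomorphism of the
shift spaces. The proof rests on one criterion: two involutions $s,t$ have disjoint
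supports if and only if $s$ commutes with $gtg^{-1}$ whenever $g$ commutes with $st$.
\end{abstract}

\maketitle

\section{Introduction}

Dye discovered that an ergodic measure preserving action can be recovered, up to
orbit equivalence, from its full group (\cite{Dye}).
Giordano, Putnam and Skau carried his method over to Cantor minimal systems
(\cite{GPS}), and Matsumoto adapted it to one-sided topological Markov shifts
(\cite{Ma}).

Throughout the paper, $A$ and $B$ are irreducible square $\{0,1\}$-matrices which
satisfy condition (I) of Cuntz and Krieger \cite{CK}.
If $A$ has size $N$, its shift space is the compact space
$$
X_A=\{(x_n)_{n\in\mathbb N}\in\{1,\dots,N\}^{\mathbb N}
\mid A(x_n,x_{n+1})=1 \text{ for every } n\},
$$
and the shift $\sigma_A$ deletes the first coordinate.
Condition (I) says that $X_A$ has no isolated points.
The \emph{continuous full group} $\Gamma_A$ is the group of those homeomorphisms
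$\gamma$ of $X_A$ which admit continuous functions $k,l:X_A\to\Zp$ with
\begin{equation}\label{eqn:cocycle}
\sigma_A^{k(x)}(\gamma(x))=\sigma_A^{l(x)}(x),\qquad x\in X_A.
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorems 1.1 and 7.2]{Ma}}]\label{thm:main}
For every group isomorphism $\alpha:\Gamma_A\to\Gamma_B$ there is a homeomorphism
$h:X_A\to X_B$ such that
$$
\alpha(\gamma)=h\circ\gamma\circ h^{-1},\qquad\gamma\in\Gamma_A.
$$
In particular, the following are equivalent:
\begin{enumerate}
\item $\Gamma_A\cong\Gamma_B$ as abstract groups.
\item $h\circ\Gamma_A\circ h^{-1}=\Gamma_B$ for some homeomorphism $h:X_A\to X_B$.
\end{enumerate}
\end{thm}

Consequently the group $\Gamma_A$ is a complete invariant of continuous orbit
equivalence (Corollary \ref{cor:coe}).

Several proofs are known.
The original one recognizes a clopen set through the subgroups supported in it and
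in its complement, by means of five algebraic conditions.
The theorem also follows from Rubin's reconstruction theorem
\cite[Corollary 3.5]{Ru}. The short proof of the latter by Belk, Elliott and Matucci
\cite{BEM} starts from an approximate test for disjointness by double commutators,
corrects it with centralizers of twelfth powers, and recovers points as classes of
ultrafilters. Another route is Matte Bon's extension theorem \cite{MB}.

The closest earlier proof, and the simplest one we know, is Matui's
\cite[Section 3]{Mt}, which follows Fremlin \cite[384D]{Fr}
(cf.\ \cite{BM}, \cite{Me}).
To an involution it attaches four sets in succession: the centralizer, the
involutions in it which commute with their conjugates in it, the squares of the
elements centralizing those involutions, and the centralizer of these squares.
The last set is shown to consist of the elements supported in the support of the
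given involution. One deduces that isomorphisms preserve inclusion of supports, then
that they preserve disjointness, and then one constructs $h$.

We will instead test disjointness directly, in the centralizer of the
\emph{product} of two involutions $s,t$:
\begin{equation}\label{eqn:criterion}
\supp(s)\cap\supp(t)=\emptyset
\iff
[s,gtg^{-1}]=\id\ \text{ whenever }\ [g,st]=\id.
\end{equation}
The proof comes down to evaluating two words at a point.
A finite subcover then shows that $\alpha$ sends the involutions fixing a given point
to involutions with a common fixed point, and this defines $h$.
Thus the central step of \cite{Ma}, \cite{Mt} and \cite{BEM}, the algebraic
description of the subgroup supported in a set, is not needed.
Neither are the inclusion order on supports, Boolean algebras or ultrafilters.
The proof of Theorem \ref{thm:main} quotes no earlier result.

We do borrow ideas from the argument of Fremlin and Matui.
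Involutions which commute with their conjugates in a centralizer, and the use of
an element $f$ with $f^2\ne\id$ to test them, come from there.
In particular, the implication $\Longrightarrow$ in \eqref{eqn:criterion} is
essentially the proof of \cite[Lemma 3.3 (2)]{Mt}, and our proof of the converse
extends the computation in \cite[Lemma 3.3 (1)]{Mt}.
Describing a point by a set of involutions, and finding its image by compactness,
also occur in \cite[Theorem 3.5]{Mt}.
What we add is the criterion \eqref{eqn:criterion} and the direct passage from it to
points.

The paper is arranged as follows.
In Section 2, two elementary properties of involutions in $\Gamma_A$ are checked.
In Section 3, the criterion \eqref{eqn:criterion} is proved.
In Section 4, Theorem \ref{thm:main} and its consequences are derived.

\section{The continuous full groups and their involutions}

For $x\in X_A$ we write $x_{[1,n]}=(x_1,\dots,x_n)$.
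For an admissible word $\mu$, of length $|\mu|$, let $U_\mu$ be the clopen set of
points of $X_A$ beginning with $\mu$.

\medskip
\noindent
{\bf Definition.}
An \emph{involution} is an element $t\in\Gamma_A$ with $t^2=\id$, the identity
included. The \emph{support} of $\gamma\in\Gamma_A$ is the open set
$$
\supp(\gamma)=\{x\in X_A\mid\gamma(x)\ne x\}.
$$

An element supported in a set maps that set onto itself, and elements with
disjoint supports commute.
If $\gamma(x)\ne x$, then $\gamma(V)\cap V=\emptyset$ for all sufficiently small
neighborhoods $V$ of $x$.
The next two standard lemmas contain all that we use about Markov shifts.

\begin{lem}[cf.\ {\cite[Lemma 2.3]{Ma}}]\label{lem:base}
For an open set $U\subset X_A$ and $x\in U$, there is an involution $t$ with
$x\in\supp(t)\subset U$.
That is, the supports of involutions form a base of the topology.
\end{lem}

\begin{proof}
Take $m$ with $U_{x_{[1,m]}}\subset U$.
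As $x$ is not isolated, there are $y\in U_{x_{[1,m]}}$ and $n>m$ with $y_n\ne x_n$.
Put $\mu=x_{[1,n]}$.
By irreducibility, $y_{[1,n]}$ extends to an admissible word $\nu$ ending in $x_n$.
Then $U_\mu$ and $U_\nu$ are disjoint subsets of $U$, and $\mu z\in X_A$ if and only
if $\nu z\in X_A$.
Let $t$ exchange $\mu z$ and $\nu z$ for all such $z$ and fix all other points.
This homeomorphism satisfies \eqref{eqn:cocycle} with $(k,l)$ equal to
$(|\nu|,|\mu|)$ on $U_\mu$, to $(|\mu|,|\nu|)$ on $U_\nu$, and to $(0,0)$ elsewhere.
\end{proof}

\begin{lem}[cf.\ {\cite[Section 2]{Mt}}]\label{lem:open}
An involution $t$ which fixes a point $x$ is the identity on a neighborhood of $x$.
\end{lem}

\begin{proof}
The functions $k,l$ in \eqref{eqn:cocycle} for $t$ are constant on an open
neighborhood $V$ of $x$. Replacing $V$ by $V\cap t(V)$, we may assume $t(V)=V$.
For $y\in V$, the relation \eqref{eqn:cocycle} at $t(y)$ and at $y$ gives
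$$
\sigma_A^{2k}(y)=\sigma_A^{k+l}(t(y))=\sigma_A^{2l}(y).
$$
If $k\ne l$, each $y\in V$ is therefore determined by its first $2\max(k,l)$
coordinates. Then $V$ is finite, although $x$ is not isolated.
Hence $k=l$, so that $y$ and $t(y)$ agree beyond the $k$th coordinate.
For $y$ close to $x$ they both begin with $x_{[1,k]}$, and so $t(y)=y$.
\end{proof}

\section{Disjoint pairs of involutions}

This section expresses disjointness of supports in the language of groups.
We first need a supply of elements which are not involutions.

\begin{lem}\label{lem:square}
Every nonempty open set $U\subset X_A$ supports an element $f\in\Gamma_A$ with
$f^2\ne\id$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:base}, choose an involution $a\ne\id$ supported in $U$, a nonempty
open set $V\subset U$ with $a(V)\cap V=\emptyset$, and an involution $b\ne\id$
supported in $V$. Put $f=ab$.
Since $aba$ is supported in $a(V)$, the element $f^2=(aba)b$ agrees with $b$ on $V$.
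\end{proof}

\begin{prop}\label{prop:disjoint}
For involutions $s,t\in\Gamma_A$, the following are equivalent:
\begin{enumerate}
\item $\supp(s)\cap\supp(t)=\emptyset$.
\item $s$ commutes with $gtg^{-1}$ for every $g\in\Gamma_A$ which commutes with $st$.
\end{enumerate}
\end{prop}

\begin{proof}
Each condition implies $st=ts$ (take $g=\id$ in (ii)), so that $r=st$ is an
involution.

(i) $\Longrightarrow$ (ii):
For every $x$, both $s(x)$ and $t(x)$ lie in $\{x,r(x)\}$.
If $g$ commutes with $r$, then $gtg^{-1}(x)$ also lies in $\{x,r(x)\}$.
Hence $s$ and $gtg^{-1}$ preserve each of the sets $\{x,r(x)\}$.
They commute, because any two permutations of a set with at most two points do.

(ii) $\Longrightarrow$ (i):
Suppose that $s$ and $t$ move a common point.
Then there is a nonempty open set $U$ with
$$
U\cap s(U)=U\cap t(U)=\emptyset.
$$
If $r$ moves a point of $U$, we shrink $U$ so that also $U\cap r(U)=\emptyset$.
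Take $f$ supported in $U$ with $f^2\ne\id$, and put
$$
g=\begin{cases}
f & \text{if } r|_U=\id,\\
f\cdot rfr & \text{if } U\cap r(U)=\emptyset.
\end{cases}
$$
Then $g$ commutes with $r$. Indeed, in the first case $f$ and $r$ have disjoint
supports. In the second case the factors $f$ and $rfr$ have disjoint supports, and
conjugation by $r$ exchanges them.

In both cases $g$ agrees with $f$ on $U$ and is supported in $U\cup r(U)$. Since
$$
s(U)\cap r(U)=s(U\cap t(U))=\emptyset,\qquad
t(U)\cap r(U)=t(U\cap s(U))=\emptyset,
$$
$g$ fixes every point of $s(U)\cup t(U)$. For $x\in U$ we thus have
\begin{align*}
(gtg^{-1})s(x)&=gts(x)=rg(x)=rf(x),\\
s(gtg^{-1})(x)&=sgtf^{-1}(x)=stf^{-1}(x)=rf^{-1}(x).
\end{align*}
By (ii), $f=f^{-1}$ on $U$. This contradicts $f^2\ne\id$.
\end{proof}

\section{The main result and its consequences}

Fix an isomorphism $\alpha:\Gamma_A\to\Gamma_B$.
By Proposition \ref{prop:disjoint} for $A$ and for $B$, it sends involutions with
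disjoint supports to involutions with disjoint supports.

\medskip
\noindent
{\bf Definition.}
For $x\in X_A$, let $I_A(x)$ be the set of involutions in $\Gamma_A$ which fix $x$.
Define $I_B(y)$ for $y\in X_B$ likewise.
\medskip

If $x\ne x'$, Lemma \ref{lem:base} gives an involution which fixes $x$ and moves
$x'$. Hence
\begin{equation}\label{eqn:separate}
I_A(x)\subset I_A(x')\ \Longrightarrow\ x=x',
\end{equation}
and the same holds for $B$.

\begin{lem}\label{lem:point}
For each $x\in X_A$ there is $y\in X_B$ with $\alpha(I_A(x))\subset I_B(y)$.
\end{lem}

\begin{proof}
Otherwise the open sets $\supp(\alpha(t))$, $t\in I_A(x)$, cover $X_B$.
By compactness, finitely many elements $t_1,\dots,t_n\in I_A(x)$ suffice.
By Lemma \ref{lem:open}, they are all the identity on some open neighborhood $U$ of
$x$. Take an involution $s\ne\id$ supported in $U$.
Its support misses every $\supp(t_i)$, so the support of $\alpha(s)$ misses every
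$\supp(\alpha(t_i))$. Hence $\alpha(s)=\id$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:point}, applied to $\alpha$ and to $\alpha^{-1}$, gives maps
$h:X_A\to X_B$ and $h':X_B\to X_A$ with
$$
\alpha(I_A(x))\subset I_B(h(x))\subset\alpha\bigl(I_A(h'(h(x)))\bigr),
\qquad x\in X_A.
$$
By \eqref{eqn:separate} we have $h'\circ h=\id$, and by symmetry $h\circ h'=\id$.
So $h$ is a bijection with $I_B(h(x))=\alpha(I_A(x))$.
This says that $h(\supp(t))=\supp(\alpha(t))$ for all involutions $t$.
By Lemma \ref{lem:base}, $h$ carries a base of $X_A$ onto a base of $X_B$, and is
therefore a homeomorphism.
Finally, for $\gamma\in\Gamma_A$ and $x\in X_A$,
$$
I_B(h(\gamma(x)))
=\alpha\bigl(\gamma I_A(x)\gamma^{-1}\bigr)
=\alpha(\gamma)I_B(h(x))\alpha(\gamma)^{-1}
=I_B\bigl(\alpha(\gamma)(h(x))\bigr).
$$
By \eqref{eqn:separate} for $B$, we obtain $h\circ\gamma=\alpha(\gamma)\circ h$.
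This proves the first assertion and (i) $\Longrightarrow$ (ii).
Conversely, under (ii) conjugation by $h$ is a group isomorphism.
\end{proof}

Recall that $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are \emph{continuously orbit
equivalent} if there are a homeomorphism $h:X_A\to X_B$ and continuous functions
$k,l:X_A\to\Zp$ with
$\sigma_B^{k(x)}(h(\sigma_A(x)))=\sigma_B^{l(x)}(h(x))$ for all $x$, and $h^{-1}$ has
the analogous property.
Let $\mathcal O_A$ be the Cuntz-Krieger algebra of $A$ and
$\mathcal D_A\cong C(X_A)$ its diagonal subalgebra.
According to \cite[Theorem 1.1]{MaPacific}, each of the conditions (ii) and (iii)
below is equivalent to condition (ii) of Theorem \ref{thm:main}.
As in \cite{Ma}, we therefore obtain

\begin{cor}[{\cite[Corollary 7.3]{Ma}}]\label{cor:coe}
The following are equivalent:
\begin{enumerate}
\item $\Gamma_A\cong\Gamma_B$ as abstract groups.
\item $(X_A,\sigma_A)$ is continuously orbit equivalent to $(X_B,\sigma_B)$.
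\item Some isomorphism $\mathcal O_A\to\mathcal O_B$ maps $\mathcal D_A$ onto
$\mathcal D_B$.
\end{enumerate}
\end{cor}

\noindent
{\bf Remark.}
The proof of Theorem \ref{thm:main} applies without change to any two groups of
homeomorphisms of compact Hausdorff spaces for which the conclusions of
Lemmas \ref{lem:base} and \ref{lem:open} hold.
After Section 2, new group elements are formed only by products and inverses.
In particular, we never need to cut an involution down to a part of its support, as
is required by condition (F2) of \cite[Definition 3.1]{Mt}.

\begin{thebibliography}{99}

\bibitem{BEM}
J. Belk, L. Elliott and F. Matucci,
\emph{A short proof of Rubin's theorem},
Israel J. Math. (2025), arXiv:2203.05930.

\bibitem{BM}
S. Bezuglyi and K. Medynets,
\emph{Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems},
Colloq. Math. {\bf 110} (2008), 409--429.

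\bibitem{CK}
J. Cuntz and W. Krieger,
\emph{A class of $C^*$-algebras and topological Markov chains},
Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{Dye}
H. A. Dye,
\emph{On groups of measure preserving transformations. II},
Amer. J. Math. {\bf 85} (1963), 551--576.

\bibitem{Fr}
D. H. Fremlin,
\emph{Measure Theory, Vol.\ 3: Measure Algebras},
Torres Fremlin, Colchester, 2004.

\bibitem{GPS}
T. Giordano, I. F. Putnam and C. F. Skau,
\emph{Full groups of Cantor minimal systems},
Israel J. Math. {\bf 111} (1999), 285--320.

\bibitem{MaPacific}
K. Matsumoto,
\emph{Orbit equivalence of topological Markov shifts and Cuntz-Krieger algebras},
Pacific J. Math. {\bf 246} (2010), 199--225.

\bibitem{Ma}
K. Matsumoto,
\emph{Full groups of one-sided topological Markov shifts},
Israel J. Math. {\bf 205} (2015), 1--33.
Numbering refers to the arXiv version of May 2012.

\bibitem{MB}
N. Matte Bon,
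\emph{Rigidity properties of full groups of pseudogroups over the Cantor set},
arXiv:1801.10133.

\bibitem{Mt}
H. Matui,
\emph{Topological full groups of one-sided shifts of finite type},
J. Reine Angew. Math. {\bf 705} (2015), 35--84.
Numbering refers to arXiv:1210.5800.

\bibitem{Me}
K. Medynets,
\emph{Reconstruction of orbits of Cantor systems from full groups},
Bull. Lond. Math. Soc. {\bf 43} (2011), 1104--1110.

\bibitem{Ru}
M. Rubin,
\emph{On the reconstruction of topological spaces from their groups of homeomorphisms},
Trans. Amer. Math. Soc. {\bf 312} (1989), 487--538.

\end{thebibliography}

\end{document}
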